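\documentclass[oneside,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title[Sharp bounds over weak VC-major classes]{The sharp order of the expected supremum of an empirical process over a (weak) VC-major class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the empirical process of $n$ independent observations, indexed by a weak VC-major class with dimension $d$ of $[0,1]$-valued functions whose second moments are at most $\sigma^2$. We show, with explicit constants, that its expected supremum is at most of order $\sigma\sqrt{nd\log(e/\sigma)}+d\log(e/\sigma)$. This removes a factor $\log(e/\sigma)$ from the bound of Baraud (2016). We also determine the largest possible value of this expectation, up to universal constants, for all $n$, $d$ and $\sigma$. The proof rests on a counting inequality for nested sets taken from VC-classes.
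\end{abstract}

\maketitle

\section{Introduction}
Many risk bounds in statistics are obtained by evaluating the expectation of
\begin{equation}\label{eq-Z}
Z(\FF)=\sup_{f\in\FF}\left|\sum_{i=1}^n\big(f(X_i)-\E[f(X_i)]\big)\right|,
\end{equation}
where $X_1,\ldots,X_n$ are independent and $\FF$ consists of functions which are bounded by 1 and have second moments not larger than some small number $\sigma^2$. When $\FF$ is the family of indicators of a VC-class of sets with dimension $d$, or a VC-subgraph class with dimension $d$, and $\sigma$ is not too small, this expectation is at most of order
\begin{equation}\label{eq-target}
\sigma\sqrt{nd\log(e/\sigma)}.
\end{equation}
See \citet{GK} and, for explicit constants, \citet{BC}. Related deviation inequalities for VC-subgraph classes are given by \citet{Portier}. Behind \eqref{eq-target} lies the fact that such classes have polynomial covering numbers.

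Shape constraints lead to much larger classes. The monotone or unimodal functions on the line, or the functions on $\R^k$ whose level sets are ellipsoids, do not have polynomial covering numbers. All one knows is that their level sets $\{f>u\}$ form a VC-class. For these VC-major classes, \citet{GK} proved an entropy bound which is effective when $\FF$ has a small envelope, an approach pursued by \citet{HW}. \citet{Baraud} dispensed with the envelope and only required the VC property for each level $u$ separately, which defines the weak VC-major classes. His Theorems~1 and~2 give bounds of respective orders
\begin{equation}\label{eq-old}
\sigma\log\Big(\frac e\sigma\Big)\sqrt{nd\log\frac{en}d}+d\log\frac{en}d
\qquad\text{and}\qquad
\sigma\log^{3/2}\Big(\frac e\sigma\Big)\sqrt{nd},
\end{equation}
the second one for $n\sigma^2$ at least of order $d\log(en/d)$. To our knowledge these are the best bounds available in this generality. They exceed \eqref{eq-target} by a factor $\log(e/\sigma)$ at least, and this loss is passed on to statistical applications such as those of \citet{BB}.

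We prove here that \eqref{eq-target} holds for every weak VC-major class. More precisely, for all $n$, $d$ and $\sigma$, the worst weak VC-major class is no worse than the worst VC-class of sets, up to a universal constant.

Let us explain where the gain comes from. The bounds \eqref{eq-old} are obtained by writing $f=\int_0^1\1_{f>u}\,du$ and taking the supremum at each level separately. One may instead round the functions on a geometric grid with $L\approx\log(e/\sigma)$ levels. As observed by \citet{GK}, this produces a VC-subgraph class with dimension at most $dL$. The standard estimate of its entropy at scale $\sigma$ is then of order $dL^2$, whereas \eqref{eq-target} requires $dL$. Neither approach takes advantage of the fact that the level sets of a function are nested. We shall show that, because they are, the whole chain of $L$ level sets costs no more entropy, up to a constant, than a single set of probability $\sigma^2$ may cost.

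Section~\ref{sect-main} contains the definitions, the results and their comparison with earlier bounds. The two main theorems are proved in Section~\ref{sect-proofs}, which starts with the counting inequality (Proposition~\ref{prop-count}) and the entropy bound it implies (Proposition~\ref{prop-ent}). The corollaries are proved in Section~\ref{sect-add}.

We write $|A|$ for the cardinality of a set $A$, $\|t\|$ for the Euclidean norm of $t\in\R^n$, $a\vee b$ and $a\wedge b$ for the maximum and the minimum of $a$ and $b$, and $a_+=a\vee0$. An empty product equals 1.

\section{The setting and the main result}\label{sect-main}
The random variables $X_1,\ldots,X_n$ are independent, not necessarily identically distributed, with values in a measurable space $\X$, and $\FF$ is a non-empty class of measurable functions from $\X$ to $\R$. Given independent uniform signs $\eps_1,\ldots,\eps_n$, independent of the $X_i$, we set
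\[
\overline Z(\FF)=\sup_{f\in\FF}\left|\sum_{i=1}^n\eps_if(X_i)\right|.
\]
We assume throughout that $\FF$ is countable. As in \citet{Baraud}, the bounds on expectations extend to arbitrary classes by taking the supremum over their countable subclasses.

\subsection{Basic definitions and properties}
A class of sets $\CC$ \emph{shatters} a finite set $A$ if every subset of $A$ is of the form $A\cap C$ with $C\in\CC$. The VC-dimension of $\CC$ is the largest cardinality of a shattered set.

\begin{defi}
For $u\in\R$, let $\CC_u(\FF)=\{\{f>u\},\ f\in\FF\}$. The class $\FF$ is \emph{weak VC-major} with dimension at most $d$ if each $\CC_u(\FF)$ has VC-dimension at most $d$. It is \emph{VC-major} with dimension at most $d$ if $\bigcup_u\CC_u(\FF)$ has VC-dimension at most $d$.
\end{defi}

VC-major classes, VC-subgraph classes and families of indicators of VC-classes are all weak VC-major, with no increase in dimension. We shall use the following known facts.

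\begin{lem}\label{lem-tools}\
\begin{itemize}
\item[(a)] $\E[Z(\FF)]\le2\E[\overline Z(\FF)]$.
\item[(b)] If $T\subset\R^n$ is finite and non-empty, then
\[
\E\Big[\max_{t\in T}\Big|\sum_{i=1}^n\eps_it_i\Big|\Big]\le\sqrt{2\log(2|T|)}\,\max_{t\in T}\|t\|.
\]
\item[(c)] If $\FF$ is weak VC-major with dimension at most $d$ and $\varphi$ is monotone, then so is $\{\varphi\circ f,\ f\in\FF\}$.
\item[(d)] A class $\CC$ of subsets of a finite set shatters at least $|\CC|$ sets.
\item[(e)] If $\CC$ has VC-dimension at most $d$ and $x_1,\ldots,x_m$ are $m\ge d\ge1$ points, the number of sets $\{i,\ x_i\in C\}$ with $C\in\CC$ is at most $\sum_{j=0}^d\binom mj\le(em/d)^d$.
\end{itemize}
\end{lem}

For (a), (b) and (c), see Lemma~1, Lemma~2 and Proposition~3 in \citet{Baraud}. Assertion (e) is the lemma of \citet{Sauer}, and (d) is its refinement by \citet{Pajor}.

\subsection{The main results}
From now on $d$ is an integer with $1\le d\le n$. Nothing is lost by this restriction, since for $d\ge n$ the trivial bound $Z(\FF)\le n$ for $[0,1]$-valued classes has the optimal order. For $\sigma\in(0,1]$, let
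\[
\ell(\sigma)=\log\left(\frac{e}{\sigma\vee\sqrt{d/n}}\right)\ge1 .
\]

\begin{thm}\label{thm-1}
Let $\FF$ be a weak VC-major class with dimension at most $d$ of functions with values in $[0,1]$, and let $\sigma\in(0,1]$ satisfy
\begin{equation}\label{eq-sigma}
\sup_{f\in\FF}\frac1n\sum_{i=1}^n\E[f^2(X_i)]\le\sigma^2 .
\end{equation}
Then
\begin{equation}\label{eq-main}
\E[Z(\FF)]\le2\E[\overline Z(\FF)]\le35\,\sigma\sqrt{nd\,\ell(\sigma)}+1200\,d\,\ell(\sigma).
\end{equation}
\end{thm}

Since $\ell(\sigma)\le\log(e/\sigma)\wedge\log(en/d)$, the order of \eqref{eq-main} never exceeds those in \eqref{eq-old}. It is smaller by a factor $\log(e/\sigma)$ at least as soon as $n\sigma^2\ge d\ell(\sigma)$. For instance, when $d$ is fixed and $\sigma^2=(\log n)/n$, both bounds in \eqref{eq-old} are of order $\log^2n$ and ours is of order $\log n$. Rates of convergence are usually governed by the value of $\sigma^2$ at which the bound becomes comparable to $n\sigma^2$. This value drops from $(d/n)\log^3(en/d)$ to $(d/n)\log(en/d)$.

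For nondecreasing functions on $[0,1]$, Example~3.8 of \citet{GK} uses the small envelope of the class to obtain the leading term $\sigma[n\log^{3/2}(1/\sigma)\log\log(1/\sigma)]^{1/2}$. Theorem~\ref{thm-1} gives $\sigma[n\log(e/\sigma)]^{1/2}$, and it gives the same order for unimodal functions, whose envelope equals~1.

The constants in \eqref{eq-main} are larger than those of \citet{Baraud}, whose bounds may therefore be numerically smaller for moderate values of $n$ or $1/\sigma$. His Theorem~1 also contains a distribution-dependent inequality for arbitrary classes, which we do not revisit.

The second term of \eqref{eq-main} can still be reduced when $\sigma$ is very small. The exact order is
\[
\Phi(\sigma)=\sigma\sqrt{nd\,\ell(\sigma)}+d+\frac{d\,\ell(\sigma)}{\log\big(e+d\,\ell(\sigma)/(n\sigma^2)\big)} .
\]

\begin{thm}\label{thm-2}
There is a universal constant $\kappa>0$ such that the following holds for all $1\le d\le n$ and $\sigma\in(0,1]$.
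\begin{itemize}
\item[(i)] Under the assumptions of Theorem~\ref{thm-1}, $\E[Z(\FF)]\le\kappa\,\Phi(\sigma)$.
\item[(ii)] If the $X_i$ are uniform on $[0,1)$, there is a finite class $\FF$ of indicator functions which satisfies these assumptions and for which $\E[Z(\FF)]\ge\kappa^{-1}\Phi(\sigma)$.
\end{itemize}
\end{thm}

Part (ii) relies on a standard type of example and is included to show that (i) cannot be improved. Signed functions and variances are handled as in Corollaries~1 and~2 of \citet{Baraud}.

\begin{cor}\label{cor-1}
Let $\FF$ be a weak VC-major class with dimension at most $d$ of functions with values in $[-b,b]$, which satisfies \eqref{eq-sigma} for some $\sigma\in(0,b]$. Then
\[
\E[Z(\FF)]\le\Big[70\,\sigma\sqrt{nd\,\ell(\sigma/b)}+2400\,bd\,\ell(\sigma/b)\Big]\wedge\Big[2\kappa b\,\Phi(\sigma/b)\Big].
\]
If the $X_i$ are i.i.d.\ and $\FF$ is VC-major with dimension at most $d$, condition \eqref{eq-sigma} may be replaced by $\sup_{f\in\FF}\operatorname{Var}[f(X_1)]\le\sigma^2$, provided that $b$ is replaced by $2b$ in the bound.
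\end{cor}

For lower deviations of nonnegative functions, no boundedness is needed.

\begin{cor}\label{cor-2}
Let $\FF$ be a VC-major class with dimension at most $d$ of nonnegative functions such that $\sigma_f^2=n^{-1}\sum_{i=1}^n\E[f^2(X_i)]\in(0,+\infty)$ for all $f\in\FF$. For every $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\frac1n\sum_{i=1}^n\big(\E[f(X_i)]-f(X_i)\big)\le120\,\sigma_f\sqrt{\frac{d\log(en/d)+\xi}{n}}\quad\text{for all }f\in\FF .
\]
\end{cor}

Inequalities of this kind go back to Vapnik. Under a second moment assumption, and for fixed $d$ and $\xi$, the version in Section~4.1 of \citet{CGM} carries an additional factor of order $\sqrt{\log n}$.

\section{Proofs of Theorems~\ref{thm-1} and~\ref{thm-2}}\label{sect-proofs}

\subsection{A counting inequality}
Let $V=\{1,\ldots,n\}$ and $m=4d$. We say that a set is \emph{covered} by a class $\CC$ if it is contained in a single member of $\CC$.

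The next lemma says that, among $m$ points lying in a small member of a VC-class, a fixed proportion can on average be located in a small set from the knowledge of the others. Leave-one-out arguments of this type are in the spirit of \citet{Haussler}. The idea of discarding one predictable point at a time, which we use afterwards, appears in the monotone compression schemes of \citet{BHMSY}.

\begin{lem}\label{lem-step}
Let $\CC$ be a class of subsets of $V$ with VC-dimension at most $d$, whose members have cardinality at most $w$. There are functions $q_1,\ldots,q_m$ from $V^m$ to $[0,1]$ such that
\begin{itemize}
\item[(i)] $\sum_{x_i\in V}q_i(x_1,\ldots,x_m)\le w$ for each $i$ and all values of the $x_j$, $j\ne i$;
\item[(ii)] $\sum_{i=1}^mq_i(x_1,\ldots,x_m)\ge m/18$ whenever $\{x_1,\ldots,x_m\}$ is covered by $\CC$.
\end{itemize}
\end{lem}

\begin{proof}
For each covered set $A\subset V$, choose $C(A)\in\CC$ containing $A$. Set $C(A)=\varnothing$ if $A$ is not covered. For $x\in V^m$ and $I\subset\{1,\ldots,m\}$, write $x_I=\{x_j,\ j\in I\}$ and define
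\[
q_i(x)=2^{1-m}\sum_{I\not\ni i}\1_{x_i\in C(x_I)} .
\]
There are $2^{m-1}$ sets $I\not\ni i$. For each of them, $C(x_I)$ has at most $w$ elements and does not depend on the $i$-th coordinate. This proves (i).

Assume now that $\{x_1,\ldots,x_m\}$ is covered and let $\EE=\{\{i,\ x_i\in C\},\ C\in\CC\}$. By Lemma~\ref{lem-tools}(e),
\[
|\EE|\le\sum_{j=0}^d\binom{4d}j\le3^d\sum_{j=0}^{4d}\binom{4d}j3^{-j}=\Big(\frac{256}{27}\Big)^d .
\]
Each $x_I$ is covered, so the set $E_I=\{i,\ x_i\in C(x_I)\}$ belongs to $\EE$ and contains $I$. Let $\alpha=2^{-m}\sum_I|E_I\setminus I|$. By Jensen's inequality,
\[
16^d\,32^{-\alpha}\le\sum_I32^{-|E_I\setminus I|}\le\sum_{E\in\EE}\sum_{I\subset E}32^{-|E\setminus I|}\le|\EE|\Big(1+\frac1{32}\Big)^{m}\le\Big(\frac{256}{27}\Big)^de^{d/8}.
\]
Hence $\alpha\ge d\,[\log(27/16)-1/8]/\log32\ge d/9$, and $\sum_iq_i(x)=2\alpha\ge m/18$.
\end{proof}

\begin{prop}\label{prop-count}
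Let $p\ge m-1$. For $m\le r\le p$, let $\CC_r$ be a class of subsets of $V$ with VC-dimension at most $d$, whose members have cardinality at most $w_r$. Let $H$ be the set of all $x\in V^p$ such that $\{x_1,\ldots,x_r\}$ is covered by $\CC_r$ for every $r=m,\ldots,p$. Then
\[
|H|\le n^{m-1}\prod_{r=m}^p(18w_r).
\]
\end{prop}

\begin{proof}
We argue by induction on $p$, the case $p=m-1$ being trivial. For $p\ge m$, let $H'$ be the set of all $y\in V^{p-1}$ such that $\{y_1,\ldots,y_{r-1}\}$ is covered by $\CC_r$ for every $r=m+1,\ldots,p$. The induction hypothesis, applied to the classes $\CC_{m+1},\ldots,\CC_p$, gives $|H'|\le n^{m-1}\prod_{r=m+1}^p(18w_r)$.

Let $x^{(i)}$ denote the vector $x$ with its $i$-th coordinate deleted. If $x\in H$ and $i\le m$, then $x^{(i)}\in H'$. With the functions $q_i$ associated with $\CC_m$ by Lemma~\ref{lem-step}, properties (ii) and (i) successively yield
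\[
|H|\le\frac{18}m\sum_{i=1}^m\ \sum_{x\in V^p:\ x^{(i)}\in H'}q_i(x_1,\ldots,x_m)\le18\,w_m|H'| .\qedhere
\]
\end{proof}

The point of this inequality is that the factor $n^{m-1}$ is paid only once, however many different classes are involved.

\subsection{The entropy of a class of step functions}
Given an integer $L\ge1$, set $a_0=0$ and $a_k=2^{k-L}$ for $1\le k\le L$. For $t\in\R^n$, let $C_k(t)=\{i\in V,\ t_i\ge a_k\}$.

\begin{prop}\label{prop-ent}
Let $T$ be a non-empty subset of $\{a_0,\ldots,a_L\}^n$ such that $\{C_k(t),\ t\in T\}$ has VC-dimension at most $d$ for each $k=1,\ldots,L$. Let $R\ge a_1\sqrt n$ satisfy $\|t\|\le R$ for all $t\in T$. If $\eta\in(0,1]$ and $T'$ is a non-empty subset of $T$ whose points are at mutual distances larger than $\eta R$, then
\begin{equation}\label{eq-ent}
\log(2|T'|)\le dL\,\big[15+2.2\log(1/\eta)\big].
\end{equation}
Moreover,
\begin{equation}\label{eq-step}
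\E\Big[\max_{t\in T}\Big|\sum_{i=1}^n\eps_it_i\Big|\Big]\le7R\sqrt{dL}.
\end{equation}
\end{prop}

\begin{proof}
We set $D=dL$ and proceed in four steps.

\medskip\noindent\emph{Step 1: fixing the sizes of the level sets.}
Equip $V\times\{1,\ldots,L\}$ with the measure $\mu$ giving mass $\mu_k=a_k^2-a_{k-1}^2$ to each point $(i,k)$, and call $k$ the level of this point. Let $G(t)=\{(i,k),\ i\in C_k(t)\}$. For $t,t'\in T$,
\begin{equation}\label{eq-mu}
\sum_{k=1}^L\mu_k|C_k(t)|=\|t\|^2,\qquad\mu\big(G(t)\triangle G(t')\big)=\sum_{i=1}^n\big|t_i^2-(t_i')^2\big|\ge\|t-t'\|^2 .
\end{equation}
The positive integers $h_k(t)=1+\lfloor L\mu_k|C_k(t)|/R^2\rfloor$, $1\le k\le L$, have a sum not larger than $2L$. There are $\binom{2L}L\le4^L/2$ such sequences. Hence there is a set $T''\subset T'$ on which each $h_k(\cdot)$ takes a constant value $h_k$ and whose cardinality $M$ satisfies
\begin{equation}\label{eq-M}
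2|T'|\le4^LM .
\end{equation}
Let $w_k=h_kR^2/(L\mu_k)$, so that $|C_k(t)|\le w_k$ for $t\in T''$. Since $\mu_k\le1$ and $R^2\ge4^{1-L}n$,
\begin{equation}\label{eq-w}
\sum_{k=1}^L\mu_kw_k\le2R^2\qquad\text{and}\qquad\frac n{18w_k}\le\frac{L4^L}{72}\le e^{1.4L},
\end{equation}
where the last inequality follows from $\log(L/72)\le L/(72e)$.

\medskip\noindent\emph{Step 2: counting the subsets of the $G(t)$.}
Given nonnegative integers $p_1,\ldots,p_L$ with sum $p$, let $N(p_1,\ldots,p_L)$ be the number of sets $A$ which have exactly $p_k$ points of level $k$ for each $k$ and are contained in $G(t)$ for some $t\in T''$.

Let $k_1\ge\cdots\ge k_p$ be the sequence in which each $k$ occurs $p_k$ times. Each such set $A$ can be written as $\{(x_1,k_1),\ldots,(x_p,k_p)\}$ for exactly $\prod_kp_k!$ vectors $x\in V^p$. If $A\subset G(t)$ and $j\le r$, then $x_j\in C_{k_j}(t)\subset C_{k_r}(t)$, because the level sets of $t$ are nested. So $\{x_1,\ldots,x_r\}$ is covered by $\{C_{k_r}(t),\ t\in T''\}$ for every $r$.

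By Proposition~\ref{prop-count}, the total number of these vectors is at most $n^{m-1}\prod_{r=m}^p(18w_{k_r})$ when $p\ge m$. It is at most $n^p$ when $p<m$. In both cases there are fewer than $4d$ factors $n$, and we bound the $r$-th one by $18w_{k_r}e^{1.4L}$ using \eqref{eq-w}. This gives
\begin{equation}\label{eq-N}
N(p_1,\ldots,p_L)\le e^{5.6D}\prod_{k=1}^L\frac{(18w_k)^{p_k}}{p_k!} .
\end{equation}

\medskip\noindent\emph{Step 3: random extraction.}
We claim that $y=D^{-1}\log M$ satisfies
\begin{equation}\label{eq-y}
y\le13.5+2.2\log(1/\eta).
\end{equation}
We may assume that $y\ge1$. Following the method of \citet{Dudley}, we separate the sets $G(t)$ by a random sample. Let $\lambda=(\log M)/(\eta R)^2$, and let $S$ contain each point $(i,k)$ independently with probability $1-e^{-\lambda\mu_k}\le\lambda\mu_k$.

By \eqref{eq-mu}, two distinct points $t,t'$ of $T''$ satisfy $G(t)\cap S=G(t')\cap S$ with probability at most $e^{-\lambda\eta^2R^2}=1/M$. The number of distinct traces $G(t)\cap S$, $t\in T''$, is at least $M$ minus the number of such pairs, so its expectation is at least $M-\binom M2/M\ge M/2$.

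By Lemma~\ref{lem-tools}(d), the number of traces is at most the number of subsets of $S$ shattered by $\{G(t),\ t\in T''\}$. A shattered set is contained in some $G(t)$ and has at most $d$ points of each level. Taking expectations and using \eqref{eq-N},
\[
\frac M2\le\sum_{0\le p_1,\ldots,p_L\le d}N(p_1,\ldots,p_L)\prod_{k=1}^L(\lambda\mu_k)^{p_k}\le e^{5.6D}\prod_{k=1}^L\sum_{j=0}^d\frac{(18\lambda\mu_kw_k)^j}{j!} .
\]
For $0\le j\le d$ we have $j!\binom dj\ge(d!)^{j/d}\ge(d/e)^j$, whence $\sum_{j=0}^dz^j/j!\le(1+ez/d)^d$ for $z\ge0$. The inequality between the geometric and arithmetic means and \eqref{eq-w} now give
\[
\frac M2\le e^{5.6D}\Big(1+\frac{36e\lambda R^2}D\Big)^D=e^{5.6D}\Big(1+\frac{36e\,y}{\eta^2}\Big)^D\le e^{5.6D}\Big(\frac{99\,y}{\eta^2}\Big)^D .
\]
Taking logarithms and using $\log y\le y/12+\log12-1$, we get
\[
\frac{11}{12}\,y\le\log2+5.6+\log99+\log12-1+2\log\frac1\eta\le12.375+2\log\frac1\eta .
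\]
This proves \eqref{eq-y}, and \eqref{eq-ent} follows from \eqref{eq-M} since $\log4<1.5$.

\medskip\noindent\emph{Step 4: chaining.}
Let $T_0=\{0\}$ and, for $j\ge1$, let $T_j$ be a maximal subset of $T$ whose points are at mutual distances larger than $e^{-3j}R$. As $T$ is finite, $T_J=T$ for some $J\ge1$. For $j\ge1$, each $t\in T_j$ has a parent in $T_{j-1}$ at distance at most $e^{-3(j-1)}R$. Every $t\in T$ is thus the sum of $J$ increments, the $j$-th of which belongs to a fixed set of at most $|T_j|$ vectors of norm at most $e^{-3(j-1)}R$. By Lemma~\ref{lem-tools}(b) and \eqref{eq-ent}, the left-hand side of \eqref{eq-step} is at most
\[
R\sqrt{2D}\sum_{j\ge1}e^{-3(j-1)}\sqrt{15+6.6j}\le\frac{R\sqrt{2D}}{1-e^{-3}}\sqrt{15+\frac{6.6}{1-e^{-3}}}\le7R\sqrt D,
\]
where we used the concavity of the square root.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm-1}}
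We first treat deterministic points.

\begin{prop}\label{prop-rad}
Let $\FF$ be a weak VC-major class with dimension at most $d$ of functions with values in $[0,1]$. If $x_1,\ldots,x_n\in\X$ and $s\in(0,1]$ satisfy $\sum_{i=1}^nf^2(x_i)\le ns^2$ for all $f\in\FF$, then
\[
\E\Big[\sup_{f\in\FF}\Big|\sum_{i=1}^n\eps_if(x_i)\Big|\Big]\le7\sqrt6\;s\sqrt{nd\log(e/s)} .
\]
\end{prop}

\begin{proof}
Let $L$ be the smallest positive integer such that $a_1=2^{1-L}\le s$. Then $L\le2+\log_2(1/s)\le2\log(e/s)$. For $\theta\in[0,1)$ and $z\in[0,1]$, set
\[
u_k(\theta)=a_{k-1}+\theta(a_k-a_{k-1})\qquad\text{and}\qquad\varphi_\theta(z)=\sum_{k=1}^L(a_k-a_{k-1})\1_{z>u_k(\theta)} .
\]
The function $\varphi_\theta$ takes its values in $\{a_0,\ldots,a_L\}$, and $\varphi_\theta(z)\ge a_k$ if and only if $z>u_k(\theta)$. Moreover
\begin{equation}\label{eq-avg}
\int_0^1\varphi_\theta(z)\,d\theta=\int_0^1\1_{z>u}\,du=z .
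\end{equation}
For $k\ge2$ we have $u_k(\theta)=(1+\theta)a_k/2$, hence $\varphi_\theta(z)\le s\vee[2z/(1+\theta)]$.

It follows that the set of vectors $(\varphi_\theta(f(x_i)))_{1\le i\le n}$, $f\in\FF$, satisfies the assumptions of Proposition~\ref{prop-ent} with $R^2=R_\theta^2=ns^2[1+4(1+\theta)^{-2}]$. By \eqref{eq-avg} and \eqref{eq-step}, the expectation to be bounded is at most $7\sqrt{dL}\int_0^1R_\theta\,d\theta$. We conclude by the Cauchy--Schwarz inequality, since $\int_0^1R_\theta^2\,d\theta=3ns^2$.
\end{proof}

We pass from empirical to true second moments by the usual symmetrization argument, as in the proof of Theorem~3 of \citet{Baraud}. Let $c=7\sqrt6$, $\ell=\ell(\sigma)$ and $g(y)=y\log(e/\sqrt y)$, with $g(0)=0$. The functions $g$ and $\sqrt g$ are concave and nondecreasing on $[0,1]$. Set
\[
v=\E\Big[\sup_{f\in\FF}\frac1n\sum_{i=1}^nf^2(X_i)\Big]\in[0,1]\qquad\text{and}\qquad\Psi=c\sqrt{nd\,g(v)} .
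\]
Proposition~\ref{prop-rad}, applied conditionally on the $X_i$, and Jensen's inequality give $\E[\overline Z(\FF)]\le\Psi$. The class $\FF^2=\{f^2,\ f\in\FF\}$ is weak VC-major with dimension at most $d$ and $f^4\le f^2$, so $\E[\overline Z(\FF^2)]\le\Psi$ as well. By Lemma~\ref{lem-tools}(a),
\[
nv\le n\sigma^2+\E[Z(\FF^2)]\le n\sigma^2+2\Psi .
\]
If $v\le\sigma^2\vee(d/n)$, the monotonicity of $g$ gives $\Psi\le c\sigma\sqrt{nd\ell}+cd\sqrt\ell$. Otherwise $g(v)\le v\ell$, so that $\Psi^2\le c^2d\ell(n\sigma^2+2\Psi)$. In both cases
\[
\Psi\le c\sigma\sqrt{nd\ell}+2c^2d\ell .
\]
Since $2c<35$ and $4c^2=1176$, Theorem~\ref{thm-1} follows. \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm-2}}
In this subsection and the next one, $\ell=\ell(\sigma)$ and $\rho=d\ell/(n\sigma^2)$. Thus $\sigma\sqrt{nd\ell}=d\ell/\sqrt\rho$ and
\begin{equation}\label{eq-Phi}
\frac{\Phi(\sigma)}d=\frac\ell{\sqrt\rho}+1+\frac\ell{\log(e+\rho)} .
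\end{equation}
For $\rho\le4$ the result follows from Theorem~\ref{thm-1}, so we assume that $\rho>4$. Then
\begin{equation}\label{eq-3l}
\log(en/d)\le3\ell .
\end{equation}
Indeed, $n/d=e^{2\ell-2}$ if $\sigma^2\le d/n$, and $n/d=\ell/(\rho\sigma^2)\le\ell e^{2\ell-2}$ otherwise.

Let $u=\rho^{-1/4}$ and $\FF_1=\{(f\wedge u)/u,\ f\in\FF\}$. By Lemma~\ref{lem-tools}(c), Theorem~\ref{thm-1} applies to $\FF_1$ with $1\wedge(\sigma/u)$ in place of $\sigma$. As $\ell(\cdot)$ is nonincreasing,
\[
u\,\E[Z(\FF_1)]\le35\,d\ell\rho^{-1/2}+1200\,u\,d\ell\le1235\,d\ell\rho^{-1/4}.
\]
We have $0\le f-f\wedge u\le\1_{f>u}$ and, by Markov's inequality, every $C\in\CC_u(\FF)$ satisfies $\sum_i\P(X_i\in C)\le n\sigma^2/u^2=d\ell/\sqrt\rho$. Therefore
\begin{equation}\label{eq-split}
\E[Z(\FF)]\le1236\,d\ell\rho^{-1/4}+\E[N]\quad\text{with}\quad N=\sup_{C\in\CC_u(\FF)}\sum_{i=1}^n\1_C(X_i).
\end{equation}

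To bound $\E[N]$ we use a large auxiliary sample, a device which goes back to \citet{Devroye}. Let $k=\lfloor\sqrt\rho\rfloor\ge2$ and $\ell^*=3\ell+\log k$, so that $\log(ekn/d)\le\ell^*$ by \eqref{eq-3l}. Let $X_{i,j}$, $1\le i\le n$, $1\le j\le k$, be independent, with $X_{i,j}$ distributed as $X_i$, and set
\[
N^*=\sup_{C\in\CC_u(\FF)}\sum_{i,j}\1_C(X_{i,j}).
\]
Since $\sum_{i,j}\P(X_{i,j}\in C)\le d\ell$, Theorem~\ref{thm-1} applied to these $kn$ variables and to the indicators $\1_C$ gives
\[
\E[N^*]\le d\ell+35\,d\sqrt{\ell\ell^*}+1200\,d\ell^*\le1236\,d\ell^* .
\]
Let $J_1,\ldots,J_n$ be independent, uniform on $\{1,\ldots,k\}$ and independent of the $X_{i,j}$. Then $(X_{i,J_i})_i$ is distributed as $(X_i)_i$. Denoting by $\E_J$ the conditional expectation given the $X_{i,j}$, we have for each $C\in\CC_u(\FF)$
\[
\E_J\Big[k^{\sum_i\1_C(X_{i,J_i})}\Big]=\prod_{i=1}^n\Big(1+\frac{k-1}k\sum_{j=1}^k\1_C(X_{i,j})\Big)\le e^{N^*}.
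\]
By Lemma~\ref{lem-tools}(e), the sets $C$ have at most $e^{d\ell^*}$ traces on the $X_{i,j}$. Summing over these traces and using Jensen's inequality,
\[
(\log k)\,\E_J\Big[\sup_C\sum_{i=1}^n\1_C(X_{i,J_i})\Big]\le d\ell^*+N^* .
\]
Hence $\E[N]\le1237\,d\,(1+3\ell/\log k)$. For $\rho>4$, both $\rho^{1/4}$ and $\log k$ are larger than a universal positive multiple of $\log(e+\rho)$, so (i) follows from \eqref{eq-split} and \eqref{eq-Phi}. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm-2}}
Let $M=\lceil2/\sigma^2\rceil$. Split $[0,1)$ into $d$ blocks, each made of $M$ cells of length $q=1/(dM)\le1/2$. Let $\FF$ consist of the indicators of all unions of cells which use at most one cell per block. Two points of the same block cannot be shattered, so the dimension is at most $d$. Condition \eqref{eq-sigma} holds because $1/M\le\sigma^2$.

Let $B_1,\ldots,B_M$ be the numbers of observations in the cells of the first block. They are binomial with mean $\nu=nq$, and
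\[
\frac\ell{3\rho}\le\nu\le\frac\ell{2\rho},\qquad\E[Z(\FF)]\ge d\,\E\Big[\max_j(B_j-\nu)_+\Big].
\]
For $x>0$, let $\pi(x)=\P(B_1\ge\nu+x)$. The conditional distribution of $B_2$ given $B_1$ is stochastically nonincreasing in $B_1$, so the events $\{B_j\ge\nu+x\}$ have pairwise nonpositive correlations. The second moment method then gives
\[
\E[Z(\FF)]\ge d\,x\,\frac{M\pi(x)}{1+M\pi(x)} .
\]
It is therefore enough to find $x$ such that $dx/\Phi(\sigma)$ and $M\pi(x)$ are both bounded from below by positive universal constants.

Note that $\ell\le n$. Given an integer $k$ with $1\le k\le\ell$, we may thus split the observations into $k$ groups of size at least $n/(2k)$ and write $B_1=Y_1+\cdots+Y_k$. The $Y_j$ are independent binomial variables, with means at least $\nu/(2k)$ and variances at least $\nu/(4k)\ge\ell/(12\rho k)$.

\medskip\noindent\emph{Case $\rho\le12$.} Take $k=\lceil\ell/8\rceil\le\ell$. Each $Y=Y_j-\E[Y_j]$ has variance $v\ge1/144$, so $\E[Y^4]\le3v^2+v\le147v^2$. By H\"older's inequality,
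\[
\E[Y_+]=\frac12\E|Y|\ge\frac{v^{3/2}}{2\sqrt{\E[Y^4]}}\ge\frac{\sqrt v}{25},
\]
and the Paley--Zygmund inequality gives $\P(Y\ge\sqrt v/50)\ge1/2500\ge e^{-8}$. Consequently
\[
x=\frac k{50}\sqrt{\frac\ell{12\rho k}}\ge\frac\ell{500\sqrt\rho}\qquad\text{satisfies}\qquad\pi(x)\ge e^{-8k}\ge e^{-\ell-8}.
\]
Since $M\ge1/\sigma\ge e^{\ell-1}$, we get $M\pi(x)\ge e^{-9}$. Finally, $\Phi(\sigma)/d\le8\ell/\sqrt\rho$ by \eqref{eq-Phi}.

\medskip\noindent\emph{Case $\rho>12$.} Take $k=\lceil y\rceil\le\ell$ with $y=\ell/(2\log\rho)$, and $x=k/2$. Since $\sqrt\rho\ge\log\rho$, \eqref{eq-Phi} gives $\Phi(\sigma)/d\le1+4y\le10x$. Since $\rho\ge2\log\rho$, we have $\nu\le k/2$, whence
\[
\pi(x)\ge\prod_{j=1}^k\P(Y_j\ge1)\ge\big(1-e^{-\nu/(2k)}\big)^k\ge\Big(\frac\nu{4k}\Big)^k .
\]
Now $\nu/(4k)\ge1/(12\rho)\ge\rho^{-2}$, $k-1\le y$ and $M\nu=n/d\ge e^{2\ell-2}$. Therefore
\[
M\pi(x)\ge\frac{M\nu}{4k}\,\rho^{-2y}\ge\frac{e^{\ell-2}}{4\ell}\ge\frac1{4e},
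\]
which completes the proof. \qed

\section{Additional proofs}\label{sect-add}

\subsection{Proof of Corollary~\ref{cor-1}}
By Lemma~\ref{lem-tools}(c), the classes $\FF_\pm=\{(\pm f)_+/b,\ f\in\FF\}$ satisfy the assumptions of Theorem~\ref{thm-1} with $\sigma/b$ in place of $\sigma$. The first assertion follows from Theorems~\ref{thm-1} and~\ref{thm-2}, since $Z(\FF)\le b[Z(\FF_+)+Z(\FF_-)]$.

For the second one, we apply the first to the functions $f-\E[f(X_1)]$. They take their values in $[-2b,2b]$, their level sets belong to $\bigcup_u\CC_u(\FF)$, and centring does not change $Z(\FF)$. \qed

\subsection{Proof of Corollary~\ref{cor-2}}
Since $\FF$ is VC-major, the functions $g=f/\sigma_f$, $f\in\FF$, form a weak VC-major class with dimension at most $d$. Set $\ell_0=\log(en/d)$, $\Lambda=d\ell_0+\xi$, $b=\sqrt{n/\Lambda}/100$ and
\[
W=\sup_g\sum_{i=1}^n\big(\E[g(X_i)\wedge b]-g(X_i)\wedge b\big).
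\]
Theorem~\ref{thm-1}, applied to the functions $(g\wedge b)/b$ with $\sigma=1\wedge b^{-1}$, gives $\E[W]\le35\sqrt{nd\ell_0}+1200\,bd\ell_0$.

For each $g$, the summands in $W$ are independent, centred and bounded by $b$ in absolute value, and their variances add up to at most $n$. Under these conditions, Theorem~1.1 of \citet{KR} states that
\[
\P\big(W\ge\E[W]+x\big)\le\exp\left(-\frac{x^2}{2(n+2b\E[W])+3bx}\right)\quad\text{for all }x>0 .
\]
Hence $W\le2\E[W]+\sqrt{2n\xi}+4b\xi$ with probability at least $1-e^{-\xi}$. On this event, using $(g-b)_+\le g^2/(4b)$, we obtain for all $g$
\begin{align*}
\sum_{i=1}^n\big(\E[g(X_i)]-g(X_i)\big)&\le W+\frac n{4b}\le70\sqrt{nd\ell_0}+\sqrt{2n\xi}+2400\,b\Lambda+\frac n{4b}\\
&\le(71+24+25)\sqrt{n\Lambda},
\end{align*}
which is the announced inequality. \qed

\end{document}
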